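\documentclass[aps,nofootinbib,amsmath,amssymb]{revtex4}

\begin{document}

\title{Calculation of the ultrasoft binding energy of heavy quarkonia at high orders:
a renormalon at $b=-1/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the Borel resummation of the quarkonium ground state energy to its
ultrasoft part. For a bubble chain in the ultrasoft gluon line we obtain the Borel
transform exactly. Its nearest singularity lies at $b=-1/4$, at half the distance of
the pole mass renormalon. We then include all insertions of the running singlet and
octet potentials, and prove that the complete leading-$n_f$ ultrasoft coefficients
grow as $(-4\beta_0)^n n!$. The normalization is found in closed form; the insertions
multiply it by exactly four. The bubble chain also has a $b=1/2$ renormalon, equal to
$(17\alpha_s/12)^2$ times that of $2m_q$. Further, we evaluate the ${\rm N}^4{\rm LO}$
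ultrasoft energy, with one constant taken at large $N_c$. At the scale where the
${\rm N}^3{\rm LO}$ term vanishes, it is about $+0.12$ GeV for $b\bar b$ and
$+0.11$ GeV for $t\bar t$.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The spectrum of heavy quarkonia is known through ${\rm N}^3{\rm LO}$ \cite{KP,N3LO}.
Its use for quark mass determinations rests on the cancellation of the $b=1/2$
renormalon between the pole masses $2m_q$ and the static potential \cite{cancel}.
In this way ${\overline m}_b$ has been extracted with errors of about $40$ MeV
\cite{mb}, and an accuracy of $20$--$30$ MeV has been projected for ${\overline m}_t$
\cite{KMS}. More recent work concerns resummation of logarithms \cite{AMP}, other
subtraction schemes \cite{Assi}, and a first level splitting at ${\rm N}^4{\rm LO}$
\cite{Escario}. The singularities usually considered once $b=1/2$ has been removed
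are those at $b=\pm1$ and $3/2$ \cite{KMS,AS}.

Contreras, Cveti\v{c} and Gaete \cite{CCG}, following Lee \cite{Lee}, calculated the
ground state energy by Borel integration. They split it into a (hard$+$)soft part
$E(s)$, which they resummed, and an ultrasoft part $E(us)$, which they took to be free
of the $b=1/2$ renormalon and estimated from its first term. That estimate gave their
largest error in ${\overline m}_b$, and one of the two largest in the toponium
binding energy.

Two advances on $E(us)$ have been made since, and we use both. Pineda \cite{Pineda}
gave the two-loop ultrasoft self-energy, and with it the ${\rm N}^4{\rm LO}$ term in
operator form, on the basis of Refs.~\cite{twoloop}. Sumino \cite{Sumino} summed the
bubble chain for \emph{static} quarks; see also Refs.~\cite{BPSV,Takaura,ST}. The
static result has singularities only at integer and half-integer $b$. We know of no
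all-order calculation of $E(us)$ for the bound state, and of no published value of its
${\rm N}^4{\rm LO}$ term.

In this work we show that the motion of the quarks changes the large-order behavior.
We write
\begin{equation}
E(us)=-E_C\sum_{n\ge0}k_{3+n}\,a^{3+n},\qquad
a=\frac{\alpha_s(\mu)}{\pi},\qquad
E_C=\frac14C_F^2m_q\alpha_s^2(\mu).
\label{def}
\end{equation}
The highest power of $n_f$ in $k_{3+n}$ is $n_f^n$, and we express it through
$\beta_0=(11-2n_f/3)/4$. Our main result is that this part obeys, for $N_c=3$,
\begin{equation}
k_{3+n}=K_{us}\left(\frac{E_C}{\mu}\right)^{1/2}(-4\beta_0)^n\,n!\,
\left[1+{\cal O}(1/n)\right],\qquad K_{us}\approx5010 .
\label{main}
\end{equation}
The exact constant is given in Eq.~(\ref{exact}). For comparison, the coefficients of
the pole mass grow only as $(2\beta_0)^nn!$.

Sec.~\ref{self} collects the known results that we need. In Sec.~\ref{borel} we obtain
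the Borel transform for Coulomb wave functions and derive Eq.~(\ref{main}), with the
required bounds proved in Appendix~\ref{app}. In Sec.~\ref{eval} we calculate the
${\rm N}^4{\rm LO}$ coefficient and perform the Borel integration for the toponium.
Sec.~\ref{summ} contains the comparison with earlier work and the limitations of our
results.

\section{Ultrasoft self-energy}
\label{self}

We measure energies in units of $E_C$ and lengths in units of
$a_B=2/(C_Fm_q\alpha_s)$. The factorization scale $\mu_f$ is set equal to $\mu$, and
\begin{equation}
\lambda=\beta_0a,\qquad \rho=\frac{1}{N_c^2-1},\qquad
L=\ln\frac{e^{5/6}\mu}{2E_C},\qquad L_s=\ln\left(e^{5/6}\mu a_B\right).
\end{equation}
As in Ref.~\cite{CCG}, the logarithms of scale ratios are held constant under the
Borel transformation. For a series $X=\sum x_n\lambda^n$ we define
$B_X(b)=\sum x_nb^n/n!$, so that formally
$X=\lambda^{-1}\int_0^\infty db\,e^{-b/\lambda}B_X(b)$.

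At leading order in $n_f$ the singlet and octet Hamiltonians are
\begin{equation}
H_s=-\nabla^2-\frac{2A(r)}{r},\qquad H_o=-\nabla^2+\frac{2\rho A(r)}{r}.
\end{equation}
Here $A(r)/r$ is the Fourier transform of $4\pi\widetilde A(q)/q^2$, with
\begin{equation}
\widetilde A(q)=\frac{1}{1+2\lambda(\ln q-L_s)},\qquad
B_A(b)=e^{2bL_s}\left(\frac r2\right)^{2b}
\frac{\Gamma(1/2-b)}{\sqrt\pi\,\Gamma(1+b)} .
\label{A}
\end{equation}
Let $\psi$ and $E$ be the normalized ground state of $H_s$ and its energy. Both are
power series in $\lambda$, starting with $e^{-r}/\sqrt\pi$ and $-1$. We put
\begin{equation}
\Delta=H_o-E,\qquad
\chi=\Delta\,{\bf r}\psi=\hat{\bf r}f(r),\qquad f=2(1+\rho)A\psi-2\psi' .
\label{chi}
\end{equation}

The ultrasoft self-energy is the time integral of ${\bf r}\,e^{-t\Delta}\,{\bf r}$
times the chromoelectric correlator (Eq.~(24) of Ref.~\cite{Pineda}). It is thus the
same function of the operator $\Delta$ as the static self-energy is of the
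octet--singlet gap:
\begin{equation}
E(us)=E_C\,\frac{\pi^2C_F^3}{12}\,a^3\,{\cal E},\qquad
{\cal E}=\langle{\bf r}\psi|\Delta^3\Phi(\Delta)|{\bf r}\psi\rangle
=\langle\chi|\Delta\Phi(\Delta)|\chi\rangle .
\label{Eus}
\end{equation}
For the bubble chain we take $\Phi$ from Ref.~\cite{Sumino}, in the form of
Eqs.~(38)--(40) of Ref.~\cite{ST}. After ${\overline{\rm MS}}$ subtraction of the poles
multiplying ${\bf r}\Delta^3{\bf r}$, it reads
\begin{subequations}
\label{kernel}
\begin{eqnarray}
B_\Phi(b)&=&\frac1b\left[h(b)\,e^{2bL}\Delta^{-2b}-B_\gamma(b)\right],
\\
h(b)&=&\frac{\Gamma(2-b)\Gamma(1+2b)}{(1-2b)(1-2b/3)\Gamma(1+b)},
\\
\gamma(\lambda)&=&\frac{\Gamma(4+2\lambda)}
{6\,\Gamma(1-\lambda)\Gamma(1+\lambda)\Gamma^2(2+\lambda)}
=1+\frac53\lambda-\frac13\lambda^2+\ldots
\end{eqnarray}
\end{subequations}
The function $B_\gamma$ is entire. The full two-loop kernel (Eq.~(32) of
Ref.~\cite{Pineda}) is, with $x=\ln(2E_C\Delta/\mu)$,
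\begin{equation}
\Phi=\frac53-2x+\lambda\left(2x^2-\frac{20}{3}x+\frac{67}{9}+\frac{\pi^2}{3}\right)
+\frac{C_Aa}{36}\left[168+16\pi^2-144\zeta_3-6(13+4\pi^2)x\right]+{\cal O}(a^2).
\label{two}
\end{equation}
Expansion of Eqs.~(\ref{kernel}) reproduces its one-loop term and its term in
$\lambda$. The one-loop term defines the same $s$--$us$ separation as in
Ref.~\cite{CCG}.

\section{Borel transform of the ultrasoft energy}
\label{borel}

\subsection{Coulomb wave functions}
\label{chain}

We first set $A=1$, so that only the ultrasoft gluon carries a chain. We need the
moments $M_s=\langle{\bf r}\psi|\Delta^s|{\bf r}\psi\rangle$ for complex $s$. The
state ${\bf r}\psi$ is a $P$ wave with reduced radial function $2r^2e^{-r}$. On such
functions $\Delta=-\partial_r^2+2/r^2+2\rho/r+1$. This operator maps $r^2e^{-r}$ to
$2(2+\rho)re^{-r}$, and $r^3e^{-r}$ to $[2(3+\rho)r^2-4r]e^{-r}$. Elementary
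integrations then give
\begin{equation}
M_{-1}=\frac{3(14+5\rho)}{4(2+\rho)(3+\rho)},\qquad
M_2=4(2+\rho)^2,\qquad M_3=8(2+\rho)^2(3+\rho).
\label{moments}
\end{equation}

The octet spectrum is purely continuous. Its radial waves are
$F_q=C(qr)^2e^{-iqr}{}_1F_1(2-i\eta;4;2iqr)$, where $\eta=\rho/q$ and
$9C^2=2\pi\eta(1+\eta^2)/(e^{2\pi\eta}-1)$. They are complete with the measure
$(2/\pi)dq$. The Laplace transform of ${}_1F_1$ gives
\begin{equation}
\int_0^\infty dr\,re^{-zr}F_q=\frac{6Cq^2}{(z^2+q^2)^2}\,e^{2\eta\arctan(q/z)} .
\end{equation}
Applying $-2\partial_z$ at $z=1$, we get the known dipole matrix element
\cite{KP,BEGV}, $24(2+\rho)Cq^2e^{2\eta\arctan q}/(1+q^2)^3$. With $\Delta=1+q^2$ and
$q=\tan\theta$ it follows that
\begin{equation}
P(b)\equiv\frac{M_{3-2b}}{M_3}=\frac{16}{\pi(3+\rho)}\int_0^{\pi/2}d\theta\,
\sin^4\theta\,\cos^{4b}\theta\;W,\qquad
W=(1+\eta^2)\frac{\pi\eta}{\sinh\pi\eta}\,e^{\eta(4\theta-\pi)} .
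\label{P}
\end{equation}
The exact Borel transform of the chain is therefore
\begin{equation}
B_{\cal E}(b)=\frac{M_3}{b}\left[G(b)-B_\gamma(b)\right],\qquad
G(b)=h(b)\,e^{2bL}P(b).
\label{BE}
\end{equation}

The integral (\ref{P}) converges for ${\rm Re}\,b>-1/4$. Since $W$ is analytic at
$\theta=\pi/2$ and equals one there, $P$ continues to ${\rm Re}\,b>-1/2$ with a single
pole,
\begin{equation}
P(b)=\frac{16}{\pi(3+\rho)}\,\frac{1}{1+4b}+\text{regular}.
\label{pole}
\end{equation}
This is the singularity of $B_{\cal E}$ nearest to the origin. It arises because octet
states above the energy $\Delta$ carry a fraction $\sim\Delta^{-1/2}$ of $M_3$, a tail
familiar from atomic Bethe logarithms \cite{Schwartz}. For static quarks $\Delta$ is a
number, and the pole is absent.

On the positive axis the poles are those of $h$, at $b=1/2,\,3/2,\,2,\,3,\ldots$ The
residue at $b=2$ is proportional to $M_{-1}=702/425$. This agrees with the gluon
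condensate term \cite{VL}, whose coefficient is $(8/9)M_{-1}=624/425$. Near $b=1/2$,
Eqs.~(\ref{Eus}), (\ref{moments}) and (\ref{BE}) give
\begin{equation}
E_C\frac{\pi^2C_F^3}{12}a^2B_{\cal E}(b)\simeq
\left[\frac{C_F(2+\rho)\alpha_s}{2}\right]^2\frac{2C_Fe^{5/6}\mu}{1-2b} .
\label{half}
\end{equation}
The last factor is the large-$\beta_0$ pole of $2m_q$ in the same normalization
\cite{BB}. The ultrasoft chain thus has $(17\alpha_s/12)^2$ times the ambiguity of
$2m_q$, with the same sign. The static counterpart of this pole was discussed in
Refs.~\cite{Takaura,ST}.

For numerical purposes we expand $W=1+\rho(4\theta-\pi)\cot\theta+{\cal O}(\eta^2)$ and
integrate the second term by parts. With $d=(1+b)(1+2b)$,
\begin{equation}
P(b)=\frac{1}{(3+\rho)\,d}\left\{\frac{\Gamma(1/2+2b)}{\sqrt\pi\,\Gamma(1+2b)}
\left[3+\rho\,\frac{(1+4b)(5+6b)}{d}\right]-4\rho\right\}+{\cal O}(\rho^2).
\label{Papprox}
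\end{equation}
This form is exact at $b=0$ and $b=1/2$, and has the exact residue (\ref{pole}). For
$\rho=1/8$ it gives
\begin{equation}
\ln P=-5.776\,b+8.758\,b^2-21.56\,b^3+63.49\,b^4-202.9\,b^5+\ldots
\label{lnP}
\end{equation}
The mean and the variance of $\ln\Delta$, in the spectral distribution of $M_3$, are
then
\begin{equation}
L_B=2.888,\qquad V_B=4.38 .
\end{equation}
As a check, the known ${\rm N}^3{\rm LO}$ term \cite{KP}, as quoted in
Ref.~\cite{CCG}, corresponds to $L_B=41.014/14.196=2.889$, and we find
$C_F^3M_3/(6\pi)=14.196$.

\subsection{Inclusion of the running potentials}
\label{running}

Insertions of $A-1$ carry the same powers of $n_f$ as the ultrasoft chain. They could
change or cancel the pole (\ref{pole}), just as additional chains modify ultraviolet
renormalons \cite{BS}. We now include all of them.

The pole comes from the behavior of $\chi$ at the origin. The radial equation for
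$\psi$ can be written as
\begin{equation}
\psi'(r)=-\frac{1}{r^2}\int_0^r dr'\left[2r'A(r')+Er'^2\right]\psi(r') .
\label{radial}
\end{equation}
By Eq.~(\ref{chi}), the leading small-$r$ part of $f$ is therefore $\psi(0)f_0$, where
\begin{equation}
f_0(r)=2(1+\rho)A(r)+\frac{4}{r^2}\int_0^rdr'\,r'A(r') .
\label{f0}
\end{equation}
We have $\hat{\bf r}f_0=2(1+\rho){\bf r}A/r-2\nabla\varphi$, with
$\nabla^2\varphi=-2A/r$. Since $q\partial_q\widetilde A=-2\lambda\widetilde A^2$, the
Fourier transform of $\hat{\bf r}f_0$ is
\begin{equation}
\widetilde\chi_0({\bf q})=-i\hat{\bf q}\,\frac{16\pi}{q^3}
\left[(2+\rho)\widetilde A+(1+\rho)\lambda\widetilde A^2\right].
\label{chi0}
\end{equation}
Inserting this in Eq.~(\ref{Eus}), with $\Delta$ replaced by $q^2$, defines
\begin{equation}
{\cal E}^{\rm(sing.)}=128\,\psi(0)^2\int_1^\infty\frac{dq}{q^2}
\left[(2+\rho)\widetilde A+(1+\rho)\lambda\widetilde A^2\right]^2\Phi(q^2).
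\label{sing}
\end{equation}
In Appendix~\ref{app} we prove that the Borel transforms of
${\cal E}-{\cal E}^{\rm(sing.)}$ and of $\psi(0)^2$ are analytic for $|b|<1/3$.

It remains to study $I_p=\int_1^\infty dq\,q^{-2}\widetilde A^p\Phi(q^2)$ for
$p=2,3,4$. We use $B_{\widetilde A}=e^{2bL_s}q^{-2b}$ and the product rule
$B_{XY}(b)=\partial_b\int_0^bdu\,B_X(u)B_Y(b-u)$. The integration over $q$ gives
\begin{equation}
B_{I_p}(b)=\partial_b^p\int_0^bdu\,\frac{u^{p-1}e^{2uL_s}}{(p-1)!\,(b-u)}
\left[\frac{h(b-u)\,e^{2(b-u)L}}{1+4b-2u}-\frac{B_\gamma(b-u)}{1+2u}\right].
\end{equation}
The bracket vanishes at $u=b$. Hence $B_{I_p}$ is analytic in the disk $|b|<1/2$ cut
along $b\le-1/4$.

Let $\xi=1+4b$. As $\xi\to0$, the pole at $u=\xi/2$ meets the endpoint $u=0$. The
nonanalytic part of the integral is then
\begin{equation}
\frac{c\,\xi^{p-1}}{2^p(p-1)!}\left[1+{\cal O}(\xi)\right]\ln\xi,\qquad
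c=-4h(-1/4)\,e^{-L/2},
\end{equation}
where the square bracket is analytic. Taking $p$ derivatives, we obtain
\begin{equation}
B_{I_p}(b)=\frac{2^p\,c}{1+4b}+(\text{analytic})\times\ln(1+4b)+\text{analytic}.
\end{equation}
By Darboux's theorem, the $n$th coefficient of $I_p$ is
$2^pc\,(-4)^nn!\,[1+{\cal O}(1/n)]$.

The terms of Eq.~(\ref{sing}) with an explicit factor $\lambda$ are smaller by $1/n$.
So are those coming from $\psi(0)^2-1/\pi$. Their relative size is bounded by a
constant times $\sum_{j=1}^n(4\sigma)^{-j}/\binom nj={\cal O}(1/n)$, for any
$\sigma$ between $1/4$ and $1/3$. Only $p=2$ and $\psi(0)^2=1/\pi$ remain, and
Eqs.~(\ref{def}) and (\ref{Eus}) give
\begin{equation}
k_{3+n}=\frac{512\pi}{3}\,C_F^3(2+\rho)^2\,h(-1/4)\,e^{-5/12}
\left(\frac{2E_C}{\mu}\right)^{1/2}(-4\beta_0)^nn!\left[1+{\cal O}(1/n)\right],
\label{exact}
\end{equation}
with $h(-1/4)=5\sqrt\pi\,\Gamma(1/4)/[28\,\Gamma(3/4)]\approx0.936$. For $N_c=3$ this
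is Eq.~(\ref{main}).

The result is four times that of Eqs.~(\ref{BE}) and (\ref{pole}). The reason is that
the relative momentum grows as the square root of the gluon energy. When the ultrasoft
coupling reaches its Landau pole, the Coulomb coupling has run half as far and has
doubled, and it enters twice.

\section{Evaluation of the ultrasoft energy}
\label{eval}

\subsection{The ${\rm N}^4{\rm LO}$ coefficient}

In this Subsection we keep all powers of $n_f$. By Eq.~(\ref{two}), the
${\rm N}^3{\rm LO}$ term vanishes when the mean value of $x$ is $5/6$, that is, at
\begin{equation}
\mu=\mu_*\equiv2e^{L_B-5/6}E_C\approx15.6\,E_C\approx6.9\,m_q\alpha_s^2(\mu_*).
\end{equation}
We work at this scale. The ${\rm N}^4{\rm LO}$ term then has two parts: the mean of
the two-loop kernel, and the shift of the mean of $x$ caused by the one-loop
potentials. The dipole vertex is not corrected at this order \cite{Pineda}.

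At one loop both potentials are multiplied by $1+ae_1/2+2\lambda\,u(r)$, where
\begin{equation}
e_1=\frac{97}{6}-\frac{11}{9}n_f+4\beta_0\ln\frac{\mu a_B}{2},\qquad
u(r)=\ln2r+\gamma_E-1=-\sum_{j\ge1}\frac{L_j^1(2r)}{j(j+1)} .
\end{equation}
Here $e_1$ is the NLO coefficient of the binding energy, and $L^1_j$ are Laguerre
polynomials. The constant term rescales all energies by $1+ae_1$. The term $u$ leaves
$E$ unchanged and shifts $L_B$ by an amount that we call $2\lambda\,l_B$. Thus
\begin{equation}
k_4(\mu_*)=\frac{\pi^2C_F^3M_3}{12}\left[2e_1+
\beta_0\left(4l_B-2V_B-\frac{59}{18}-\frac{\pi^2}{3}\right)
-\frac{C_A}{36}\left(103-4\pi^2-144\zeta_3\right)\right].
\label{k4}
\end{equation}

We calculate $l_B$ at $\rho=0$. The functions $\phi_j=e^{-r}L^1_j(2r)$ satisfy
$(1-\nabla^2)\phi_j=2(j+1)\phi_j/r$. The perturbed ground state is therefore
proportional to $\phi_0-2\lambda\sum_{j\ge1}\phi_j/[j^2(j+1)]$. With $q=\cot\vartheta$,
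the Fourier transform of $\phi_j$ is $8\pi(j+1)S_j\sin^4\vartheta$, where
$S_j=\sin[2(j+1)\vartheta]/\sin2\vartheta$. Hence
\begin{equation}
\widetilde\psi\propto\sin^4\vartheta\,(1+2\lambda F),\qquad
F=-\sum_{j\ge1}\frac{S_j}{j^2} .
\end{equation}
For $\rho=0$ we have $M_s\propto\int dq\,q^2(\partial_q\widetilde\psi)^2(1+q^2)^s$.
After an integration by parts, this is to first order
\begin{equation}
M_{3-p/2}\propto\int_0^{\pi/2}d\vartheta\,\sin^p\vartheta
\left[\cos^4\vartheta+\lambda F\cos^2\vartheta\,(3-p\cos^2\vartheta)\right].
\label{Mp}
\end{equation}
At $p=6$ this gives the relative shift $46\lambda/9$ of the unnormalized
$\langle r^2\rangle$, as does a direct calculation in coordinate space.

From $2S_j\cos^2\vartheta=1+2\sum_{i=1}^j\cos2i\vartheta+\cos(2j+2)\vartheta$ we find,
for $j\ge1$ and integration over $[0,\pi/2]$,
\begin{equation}
\int S_j\cos^2\vartheta=\int S_j\cos^4\vartheta=\frac\pi4,\qquad
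\int S_j\cos^2\vartheta\,\ln\sin\vartheta=
-\frac\pi4\left[\ln2+\sum_{i=1}^j\frac1i+\frac{1}{2j+2}\right].
\end{equation}
Up to ${\cal O}(p^2)$, the integral (\ref{Mp}) is then $3\pi/16$ times
\begin{equation}
1-4\lambda\zeta_2+p\left[-\frac34-\ln2+
2\lambda\left(2\zeta_2\ln2+4\zeta_3+\frac53\zeta_2-1\right)\right].
\end{equation}
The mean of $\ln\Delta$ is $-2\partial_p\ln M_{3-p/2}$ at $p=0$, so that
\begin{equation}
l_B\big|_{\rho=0}=2-8\zeta_3-\frac{\pi^2}{18}\approx-8.165 .
\label{lB}
\end{equation}
We have not calculated the $\rho$ dependence of $l_B$. For orientation, $L_B$ and $V_B$
change by about $0.1\%$ and $4\%$ between $\rho=0$ and $\rho=1/8$. With the value
(\ref{lB}), and $N_c=3$ elsewhere,
\begin{equation}
k_4(\mu_*)\approx-220.1\left(48.0\,\beta_0-2e_1-9.13\right).
\label{k4num}
\end{equation}

\subsection{Numerical results for the bottomonium and toponium}

Table~\ref{tab} shows the resulting energies. The couplings correspond approximately
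to $\alpha_s(M_Z)=0.118$. A change of $l_B$ by $5\%$ moves either energy by
$5$--$7$ MeV.

\begin{table}[h]
\caption{\label{tab}The ${\rm N}^4{\rm LO}$ ultrasoft energy at $\mu=\mu_f=\mu_*$,
from Eq.~(\ref{k4num}). Masses and energies are in GeV.}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
 & $n_f$ & $m_q$ & $\alpha_s(\mu_*)$ & $E_C$ & $\mu_*$ & $e_1$ & $k_4$ & $-E_Ck_4a^4$\\
\hline
$b\bar b$ & 4 & 4.8 & 0.273 & 0.159 & 2.48 & 14.2 & $-1.37\times10^4$ & $+0.125$\\
$t\bar t$ & 5 & 172.5 & 0.146 & 1.634 & 25.5 & 7.95 & $-1.47\times10^4$ & $+0.112$\\
\end{tabular}
\end{ruledtabular}
\end{table}

We next sum the chain (\ref{BE}) with the principal value (PV) prescription of
Ref.~\cite{CCG}:
\begin{equation}
\frac{\cal E}{M_3}=\frac1\lambda\,{\rm PV}\!\int_0^\infty db\,e^{-b/\lambda}\,
\frac{G(b)-1}{b}-\frac1\lambda\int_0^\lambda dz\,\frac{\gamma(z)-1}{z} .
\label{PV}
\end{equation}
Along a line just above the real axis, $|h(b)|$ behaves as $4^{{\rm Re}\,b}$ up to
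powers, while $P(b)$ is bounded. The integral therefore converges if
$e^{5/6}\mu\,e^{-1/(2\lambda)}<E_C$. The left side is $0.21$ GeV for $t\bar t$ and
$0.36$ GeV for $b\bar b$, so we perform the summation for the toponium only.

At $\mu=\mu_*$ we have $L=L_B$, and Eqs.~(\ref{kernel}) and (\ref{lnP}) give
\begin{subequations}
\begin{eqnarray}
G(b)&=&1+1.667\,b+15.16\,b^2+2.19\,b^3+150.0\,b^4-241\,b^5+\ldots,
\\
\frac{G(b)-1}{b}&=&-\frac{1.441}{1+4b}+\frac{8.62}{1-2b}
-\left(5.51+7.85\,b+9.25\,b^2+11.2\,b^3+10\,b^4+\ldots\right).
\label{split}
\end{eqnarray}
\end{subequations}
For the toponium $\lambda=0.0891$ and $E(us)=36.1\ {\rm MeV}\times{\cal E}/M_3$. The
successive chain terms, starting at ${\rm N}^3{\rm LO}$, are $0$, $49$, $1.5$, $23$ and
$-13$ MeV, so truncation gives no stable value. We integrate the two poles in
Eq.~(\ref{split}) exactly, in terms of exponential integrals, and the rest term by
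term. Including the last term of Eq.~(\ref{PV}),
\begin{equation}
E_{t\bar t}(us;\text{chain})\approx36.1\ {\rm MeV}\times(-1.12+11.26-6.42-1.65)
\approx75\ {\rm MeV}.
\label{sum}
\end{equation}
The last retained term of the series in Eq.~(\ref{split}) contributes less than
$1$ MeV.

Beyond ${\rm N}^4{\rm LO}$ the chain thus adds about $+25$ MeV. The potential
insertions beyond ${\rm N}^4{\rm LO}$ may be estimated by their asymptotic form, which
is three times the first pole in Eq.~(\ref{split}). They then add $-21$ MeV. Together
with Table~\ref{tab} this suggests
\begin{equation}
E_{t\bar t}(us;\mu_*)\approx+0.12\ {\rm GeV}.
\label{est}
\end{equation}
Equation (\ref{est}) is only an estimate. It omits the terms subleading in $n_f$ beyond
${\rm N}^4{\rm LO}$, and these may amount to tens of MeV. For example, the last term of
Eq.~(\ref{two}) increases the coefficient of $x$ by $60\%$.

\section{Comparisons and conclusions}
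\label{summ}

Ref.~\cite{CCG} obtained $E_{t\bar t}(us)=-255\pm100$ MeV at $\mu_f\approx10$ GeV, by
evaluating all five powers of $\alpha_s$ at $7$ GeV. Equation (\ref{PV}) removes the
need to choose a scale for the ultrasoft coupling. At fixed wave function it implies
$d(\lambda{\cal E})/d\lambda=-M_3\gamma(\lambda)/\lambda$ under a change of $\mu_f$.
Going from $\mu_*$ to $10$ GeV, where $\lambda=0.107$, lowers the result (\ref{sum}) by
$86$ MeV, to about $-10$ MeV. The running of the ultrasoft coupling therefore does not
produce the large negative value found there.

The same work fixed $\mu_f$ by requiring $E(s)$ alone to cancel the residue of $2m_q$
within about $4\%$. If the total mass has no ambiguity linear in $\Lambda_{\rm QCD}$,
Eq.~(\ref{half}) adds the relative term $(17\alpha_s/12)^2$ to this condition. With the
couplings of Ref.~\cite{CCG}, it is $21\%$ for $b\bar b$ and $4\%$ for $t\bar t$.

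The energies in Table~\ref{tab} are absent from an ${\rm N}^3{\rm LO}$ calculation at
$\mu_*$. Taken alone they correspond to $50$--$60$ MeV in the quark mass, which exceeds
the errors of Refs.~\cite{mb,KMS}. However, $E(us)$ depends on the factorization
scheme, and the hard and soft ${\rm N}^4{\rm LO}$ terms may compensate part of it. We
have not calculated those terms, and so we do not quote new values of
${\overline m}_b$ or of the toponium mass.

Equation (\ref{exact}) is proved for the leading-$n_f$ part of $E(us)$. Its
normalization at the physical $n_f$ may differ substantially. We expect the singularity
to survive in the total mass at this order in $1/n_f$, because the usual power counting
gives only integer and half-integer $b$ for the soft, potential and one-loop hard
integrals. Since $(E_C/\mu)^{1/2}=(C_F\alpha_s/2)(m_q/\mu)^{1/2}$, we also expect a
compensating singularity one order higher in $\alpha_s$, in the two-loop hard contact
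interaction. The usual assignment of orders \cite{HLM} would not pair these terms; a
related problem was noted for $b=1$ in Ref.~\cite{AS}. These two expectations are not
proved here.

In conclusion, the ultrasoft energy of the ground state has its nearest Borel
singularity at $b=-1/4$ at leading order in $n_f$. This singularity causes no
ambiguity, but it makes the series diverge faster than that of the pole mass. The
ultrasoft part should therefore be resummed along with $m_q$ and $E(s)$.

\appendix

\section{Bounds on the nonsingular contributions}
\label{app}

We fix $\sigma$ and $\kappa$ with $1/2<2\sigma<\kappa<2/3$. We show that the
coefficients of $\psi(0)^2$ and of ${\cal E}-{\cal E}^{\rm(sing.)}$ are
${\cal O}(n!\,\sigma^{-n})$. The letter $K$ denotes constants.

\subsection{Norms}

We use exponentially weighted norms of the kind common in Borel summation
\cite{Costin}:
\begin{equation}
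\|X\|_y=\sum_n|x_n|\,\omega_n(y),\qquad \omega_0=1,\qquad
\omega_n(y)=\int_0^\sigma ds\,\frac{s^{n-1}e^{-sy}}{(n-1)!} .
\end{equation}
Restricting the double integral $\omega_n\omega_m$ to $s_1+s_2\le\sigma$ gives
$\omega_{n+m}$. Hence $\|XY\|_y\le\|X\|_y\|Y\|_y$. Since
$e^{-\sigma y}\le\omega_nn!/\sigma^n\le1$, a finite norm implies
$x_n={\cal O}(n!\,\sigma^{-n})$. If $B_X=g(b)e^{bz}$ with $g$ analytic for $|b|<1/2$,
then replacing all Taylor coefficients by their moduli gives
\begin{equation}
\|X-x_0\|_y\le K(1+|z|)\int_0^\sigma ds\,e^{s(|z|-y)} .
\label{basic}
\end{equation}

Let $N$ be a large constant. For a length $0<\ell\le1$ we write
$|X|_\ell=\|X\|_{N-4\ln\ell}$, so that
\begin{equation}
|X|_\ell\le|X|_1\le\ell^{-4\sigma}|X|_\ell .
\label{convert}
\end{equation}
The sign $\lesssim$ denotes a bound up to a constant and a fixed power of
$1+|\ln\ell|$. Equations (\ref{A}), (\ref{kernel}) and (\ref{basic}) give, for every
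$j$,
\begin{subequations}
\begin{eqnarray}
|(r\partial_r)^jA|_\ell&\lesssim&w+r^\kappa,\qquad w\equiv1+(\ell/r)^\kappa,
\label{Abound}
\\
|\widetilde A(q)|_\ell,\ |\Phi(q^2)|_\ell,\ q^2|\Phi(1+q^2)-\Phi(q^2)|_\ell
&\lesssim&1\qquad(q=1/\ell).
\label{qbound}
\end{eqnarray}
\end{subequations}
For $\Phi$ we used $(e^{bz}-1)/b=\int_0^zdz'\,e^{bz'}$.

\subsection{Wave function and heat kernel}

Let $\Delta_0=1-\nabla^2$. By Cauchy's estimate, the $n$th coefficient of $A$ is
bounded by $c_n(r^\kappa+r^{-\kappa})$, with $c_n=Kn!\,(2/\kappa)^n$. The sum
$\delta=\sum_{n\ge1}c_n\omega_n(N)$ converges, and tends to zero as $N\to\infty$.

Consider continuous radial functions with the norm $\sup e^{r/2}|\psi|$. The operator
$\Delta_0^{-1}$ has the Yukawa kernel. On this space
$\Delta_0^{-1}(r^{-1-\kappa}+1)$ is therefore bounded, and $\Delta_0^{-1}(2/r)$ is
compact with the simple eigenvalue one. The Rayleigh--Schr\"odinger expansion is thus
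majorized by a power series in $\delta$ with nonzero radius of convergence. For large
$N$,
\begin{equation}
|E+1|_1\le K\delta,\qquad |\psi(r)|_1\le Ke^{-r/2}.
\end{equation}
This proves the statement about $\psi(0)^2$.

For $r\le1$, Eqs.~(\ref{radial}) and (\ref{Abound}) give $|\psi'|_\ell\lesssim w$ and
$|\psi-\psi(0)|_\ell\lesssim rw$. For $r\ge1$ we use Eq.~(\ref{radial}) with
$\int_0^r$ replaced by $-\int_r^\infty$. Repeated differentiation, with $rw\le2$ for
$r\le1$, then gives for every $j$
\begin{subequations}
\begin{eqnarray}
|(r\partial_r)^jf|_\ell&\lesssim&w\,e^{-r/3},
\label{fbound}
\\
|(r\partial_r)^j[f-\psi(0)f_0]|_\ell&\lesssim&r\,w^2\qquad(r\le1).
\label{f1bound}
\end{eqnarray}
\end{subequations}

We expand $e^{-t\Delta}$ in a Dyson series around $\Delta_0+2\rho/r$. The heat kernel
of the latter lies between zero and that of $\Delta_0$, because $\rho\ge0$. The series
is therefore majorized by the heat kernel of $\Delta_0-K\delta(r^{-1-\kappa}+1)$. This
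potential is in the Kato class, and the standard Gaussian bound \cite{Simon} gives, for
small $\delta$ and all $t>0$,
\begin{equation}
|e^{-t\Delta}({\bf r},{\bf r}')|_1\le Kt^{-3/2}e^{-({\bf r}-{\bf r}')^2/(8t)} .
\label{gauss}
\end{equation}

\subsection{Replacement of $\Delta$ by $\Delta_0$}

Put $U=\Delta-\Delta_0=2\rho A/r-E-1$, so that $|U|_\ell\lesssim w/r+1$. Define
\begin{equation}
D(t)=\langle\chi|e^{-t\Delta}-e^{-t\Delta_0}|\chi\rangle,\qquad
\overline U=\langle\chi|U|\chi\rangle,\qquad \chi_s=e^{-s\Delta_0}\chi .
\end{equation}
The norm $|\overline U|_1$ is finite, since $3\kappa<2$. Applying Duhamel's formula
twice,
\begin{equation}
D(t)=-\int_0^tds\,\langle\chi_s|U|\chi_{t-s}\rangle
+\int_{t_1+t_2+t_3=t}dt_1dt_2\,
\langle\chi_{t_1}|Ue^{-t_2\Delta}U|\chi_{t_3}\rangle .
\label{duhamel}
\end{equation}

Let $s\le t\le1$ and $\ell=\sqrt t$. Gaussian smoothing preserves a bound $r^{-\nu}$
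with $\nu<3$, up to a constant. Applying this to $\chi$ and to $\Delta_0\chi$, we get
from Eq.~(\ref{fbound})
\begin{equation}
|\chi_s|_\ell\lesssim w\,e^{-r/3},\qquad
|\chi_s-\chi|_\ell\lesssim w\,e^{-r/4}\min(1,t/r^2).
\end{equation}
The first term of Eq.~(\ref{duhamel}) thus differs from $-t\overline U$ by
\begin{equation}
\lesssim t\int_0^\infty dr\,r\,w^3e^{-r/2}\min(1,t/r^2)\lesssim t^2,
\end{equation}
where $3\kappa<2$ was used again.

In the second term,
$|U\chi_s|_\ell\lesssim e^{-r/4}/r+\ell^{2\kappa}r^{-1-2\kappa}$. The first of these
functions is square integrable and the second is homogeneous. By Eq.~(\ref{gauss}),
scaling and the Cauchy--Schwarz inequality, the integrand is
$\lesssim1+t^{2\kappa}t_2^{1/2-2\kappa}$. Its integral is $\lesssim t^2$. Therefore
\begin{equation}
|D(t)+t\overline U|_{\sqrt t}\lesssim t^2\quad(t\le1),\qquad
|D(t)|_1\le K\quad(t\ge1),
\label{Dbound}
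\end{equation}
where the second bound follows from Eq.~(\ref{gauss}).

The Laplace representation of a power gives
\begin{equation}
\langle\chi|\Delta^{1-2b}-\Delta_0^{1-2b}|\chi\rangle=\frac{1}{\Gamma(2b-1)}
\left\{\int_0^\infty dt\,t^{2b-2}\left[D(t)+t\overline U\,\Theta(1-t)\right]
-\frac{\overline U}{2b}\right\}.
\end{equation}
With Eqs.~(\ref{kernel}) it follows that
\begin{equation}
{\cal E}-\langle\chi|\Delta_0\Phi(\Delta_0)|\chi\rangle=Y\overline U+
\int_0^\infty\frac{dt}{t^2}\,Z(t)\left[D(t)+t\overline U\,\Theta(1-t)\right].
\label{diff}
\end{equation}
Here $B_Z=g(b)t^{2b}$ and $B_Y=-[g(b)/2+B_\gamma(b)]/b$, with
$g(b)=h(b)e^{2bL}/[b\,\Gamma(2b-1)]$. Since $g(0)=-2$, both $g$ and $B_Y$ are analytic
for $|b|<1/2$.

By Eq.~(\ref{basic}), $|Z|_{\sqrt t}\lesssim1$ for $t\le1$, and $|Z|_1\le Kt^\kappa$
for $t\ge1$. By Eqs.~(\ref{convert}) and (\ref{Dbound}), the norm $|\cdot|_1$ of the
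integrand is then $\lesssim t^{-2\sigma}$ for $t\le1$, and at most $Kt^{\kappa-2}$ for
$t\ge1$. Both are integrable, so the difference (\ref{diff}) has finite norm.

\subsection{Large momenta}

We are left with $\int d^3q\,(2\pi)^{-3}|\widetilde\chi|^2(1+q^2)\Phi(1+q^2)$. The
region $q\le1$ has finite norm by Eq.~(\ref{fbound}). For $q\ge1$ we take $\ell=1/q$
and claim
\begin{equation}
|\widetilde\chi-\psi(0)\widetilde\chi_0|_\ell\lesssim q^{-4}.
\end{equation}
To see this, split $\hat{\bf r}[f-\psi(0)f_0]$ smoothly at $r\sim\ell$. By
Eq.~(\ref{f1bound}), the inner part contributes
$\lesssim\int_0^\ell dr\,r^3w^2\lesssim\ell^4$. In the outer part we integrate by parts
five times. The range $r\le1$ gives $\lesssim q^{-5}\int_\ell^1dr/r^2\le\ell^4$, and
the range $r\ge1$ gives $\lesssim q^{-5}$ by Eqs.~(\ref{Abound}) and (\ref{fbound}).

Further, $|\widetilde\chi_0|_\ell\lesssim q^{-3}$ by Eqs.~(\ref{chi0}) and
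(\ref{qbound}). The radial integrand therefore differs from that of Eq.~(\ref{sing}) by
$\lesssim q^{-3}$ in the norm $|\cdot|_\ell$. By Eq.~(\ref{convert}), this is
$\lesssim q^{4\sigma-3}$ in the norm $|\cdot|_1$, which is integrable. Hence
$|{\cal E}-{\cal E}^{\rm(sing.)}|_1$ is finite. Since $\sigma$ can be taken arbitrarily
close to $1/3$, this completes the proof of Eq.~(\ref{exact}).

\end{document}
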